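\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Salem numbers with negative trace]{A Short Proof of the Degree Bounds for Salem Numbers with Negative Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R06; Secondary 11C08}
\keywords{Salem numbers, trace, circular interlacing, M\"obius function, discriminant}

\begin{document}

\begin{abstract}
Roy and Yatsyna proved that the least degree of a Salem number of trace at most $-T$ lies between constant multiples of $T^2/\log T$ and $T^2\log T$. We give a short proof of both bounds, which also removes the logarithm from the upper one. The construction gives a short proof, too, that each negative trace occurs in all sufficiently large even degrees.
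\end{abstract}
\maketitle

\section{Introduction}

A real algebraic integer $\tau>1$ is called a \textit{Salem number} if its remaining conjugates lie in the closed unit disc and at least one lies on the boundary. The conjugates are then $\tau$, $1/\tau$ and an even number of points of the unit circle. We refer to~\cite{SSurvey} for a survey.

Salem numbers of negative trace are hard to find in small degree. Smyth~\cite{S-1} obtained trace $-1$ in every even degree from $8$ on. Trace $-2$ first occurs in degree $20$~\cite{MS-2}, and it occurs in every even degree from $24$ on~\cite{MY}. Trace $-3$ occurs in every even degree from $34$ on~\cite{CY}.

McKee and Smyth~\cite{MS} proved that every integer is the trace of a Salem number. By interlacing roots on the unit circle, they built polynomials of given trace whose factors are the minimal polynomial of a Salem number and possibly some cyclotomic polynomials. The difficulty is that the cyclotomic factors might account for all of the negative trace. McKee and Smyth excluded them at the price of a doubly exponential degree.

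For a positive integer $T$, put
\[
D(T)=\min\{\deg\tau:\ \tau\text{ is a Salem number with }\tr(\tau)\le -T\}.
\]
Roy and Yatsyna~\cite[Theorem~1.1]{RY} recently showed that, for large $T$,
\begin{equation}\label{RYbound}
\frac{2T^2}{16\log(2T)+11}\le D(T)\le (2+o(1))\,T^2\log T.
\end{equation}
For the upper bound they apply the Beukers--Smyth theorem to the cyclotomic points of a plane curve, estimate the size and the number of the orders that occur, and average over a family of specialisations. For the lower bound they compare the discriminant with a smoothed logarithmic energy. We prove the following theorem, which contains~\eqref{RYbound}, by a more direct argument.

\begin{thm}\label{thm:main}
We have
\[
\frac{T^2}{8\log T}\le D(T)\le (6\pi^2+o(1))\,T^2,
\]
where the lower bound holds for all $T\ge2$ and the upper bound as $T\to\infty$.
\end{thm}

If $\tau$ has degree $2m$, then $\tau+1/\tau+2$ has degree $m$ and trace $2m+\tr(\tau)$. Since $6\pi^2<60$, we obtain a sharper form of~\cite[Corollary~1.2]{RY}.

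\begin{coro}
There are totally positive algebraic integers of arbitrarily large degree $m$ and trace at most $2m-\sqrt{m/30}$, with all conjugates but one in $(0,4)$.
\end{coro}

Without the last condition, Smith~\cite{Smith} has obtained much smaller traces.

Roy and Yatsyna also use the results of~\cite{MS} on torsion cosets, together with Vinogradov's three-primes theorem, to realise each trace $-T\le-5000$ in all even degrees beyond a doubly exponential threshold~\cite[Theorem~1.3]{RY}. This is independent of Theorem~\ref{thm:main}, but our approach proves it without either tool.

\begin{thm}\label{thm:alldeg}
For each positive integer $T$ there is a number $d_0(T)$ such that Salem numbers of trace $-T$ and degree $2d$ exist for all $d\ge d_0(T)$. One may take $d_0(T)=\exp(O(T\log T))$ as $T\to\infty$.
\end{thm}

\subsection{Outline of the proofs}

Section~\ref{sec:inter} proves the case of the McKee--Smyth construction that we need. It gives a rational function with exactly one zero between consecutive poles on the unit circle.

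Section~\ref{sec:upper} contains the main idea. The cyclotomic polynomial $\Phi_q$ has trace $\mu(q)$, so removing it raises the trace only when $\mu(q)=-1$. We place poles at the roots of all such $\Phi_q$ with $q\le X$, so that none of them can be a factor of the numerator. The points $e^{2\pi i/q}$ with $q>X$ all lie between the same two consecutive poles, so at most one of them is a zero. Removing all the cyclotomic factors therefore raises the trace by at most $1$, and there is no need to count them.

In Section~\ref{sec:main} we obtain the lower bound from Hadamard's inequality for a single Vandermonde determinant, and finish the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:alldeg} is proved in Section~\ref{sec:alldeg}.

\subsection{Notation}

The \textit{trace} $\tr(P)$ of a polynomial is the sum of its roots. We write $P_\tau$ for the minimal polynomial of $\tau$, so that $\tr(\tau)=\tr(P_\tau)$. The M\"obius function is $\mu$, and $\Phi_q$ is the minimal polynomial of $\zeta_q=e^{2\pi i/q}$. Recall that $\tr(\Phi_q)=\mu(q)$.

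\subsection{Counting values of the M\"obius function}

Let $A_+(x)$ and $A_-(x)$ count the positive integers $q\le x$ with $\mu(q)=1$ and $\mu(q)=-1$, respectively. Their sum counts the squarefree integers and is asymptotic to $6x/\pi^2$. Their difference is $o(x)$ by the prime number theorem (see~\cite[Theorem~2.2 and Section~8.1]{MV}). Hence
\begin{equation}\label{mucount}
A_+(x)\sim A_-(x)\sim \frac{3x}{\pi^2}.
\end{equation}
This is the only analytic number theory used for Theorem~\ref{thm:main}.

\section{Salem numbers from circular interlacing}\label{sec:inter}

Let $u_1,\dots,u_{2k}$ be monomials of the form $\pm z^m$ with $m\ge1$, not necessarily distinct, at least one of which has the sign $+$. Let $B$ be the monic least common multiple of the polynomials $u_j-1$. It is a product of distinct cyclotomic polynomials, and its roots cut the unit circle into $\deg B$ open arcs. Put
\[
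F(z)=z-\frac1z-\frac12\sum_{j=1}^{2k}\frac{u_j+1}{u_j-1},\qquad P(z)=zB(z)F(z).
\]
On the unit circle we have
\begin{equation}\label{cot}
\frac{2}{i}\,F(e^{i\theta})=4\sin\theta+\sum_{j=1}^{2k}\cot\phi_j,
\end{equation}
where $\phi_j=m\theta/2$ if $u_j=z^m$, and $\phi_j=(m\theta+\pi)/2$ if $u_j=-z^m$.

This construction and the next lemma are due to McKee and Smyth~\cite[Sections~3, 5 and~6]{MS}. We include a direct proof.

\begin{lem}\label{lem:inter}
The following statements hold.
\begin{enumerate}
\item[(a)] $P$ is a monic integer polynomial with $\deg P=\deg B+2$ and $\tr(P)=\tr(B)+k$.
\item[(b)] The roots of $P$ are simple. They consist of a real number $\tau>1$, its inverse, and one point on each of the $\deg B$ open arcs. In particular, $P$ and $B$ are coprime.
\item[(c)] $P=P_\tau C$, where $C$ is a possibly empty product of distinct cyclotomic polynomials. If $\tr(\tau)<0$, then $\tau$ is a Salem number.
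\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
P=(z^2-kz-1)B-z\sum_{j=1}^{2k}\frac{B}{u_j-1},
\]
and the last term is an integer polynomial of degree at most $\deg B$. This gives (a), and also $P(0)=-B(0)=\pm1$.

The cotangent tends to $+\infty$ on the right of each of its poles and to $-\infty$ on the left. So the real function~\eqref{cot} runs from $+\infty$ to $-\infty$ along each arc, and has a zero there. On the real axis, $F(z)\to-\infty$ as $z\to1^+$ and $F(z)\to+\infty$ as $z\to+\infty$. Thus $F(\tau)=0$ for some $\tau>1$, and $F(1/\tau)=-F(\tau)=0$. We have found $\deg B+2$ distinct roots of $P$, which proves (b).

Since $P(0)=\pm1$, the conjugates of $\tau$ have product $\pm1$, so they include $1/\tau$. All roots of $C=P/P_\tau$ therefore lie on the unit circle, and they are roots of unity by Kronecker's theorem. If $\tr(\tau)<0$, then $\tau$ has a conjugate other than $\tau^{\pm1}$, so it is a Salem number.
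\end{proof}

\section{A Salem polynomial with negative trace and small degree}\label{sec:upper}

Let $q_1=2,\ q_2=3,\ q_3=5,\dots$ be the positive integers with $\mu(q_j)=-1$, in increasing order. Given $k\ge1$, put $X=q_{2k}$ and apply Lemma~\ref{lem:inter} to
\[
u_j=\begin{cases} z^{q_j}&\text{if $q_j$ is odd},\\ -z^{q_j/2}&\text{if $q_j$ is even},\end{cases}
\qquad 1\le j\le 2k.
\]
Let $\tau_k>1$ be the resulting root of $P$.

\begin{prop}\label{prop:upper}
For every $k\ge1$,
\[
\deg\tau_k\le 2+\sum_{j=1}^{2k}q_j
\qquad\text{and}\qquad
\tr(\tau_k)\le -k+A_+(X/3)+1.
\]
\end{prop}

\begin{proof}
The first inequality follows from $\deg B\le\sum_j q_j$.

The polynomial $u_j-1$ is the product of the $\Phi_q$ for which $q_j/q$ is an odd integer. So $B$ is the product of $\Phi_{q_1},\dots,\Phi_{q_{2k}}$ and some further distinct $\Phi_q$ with $q\le X/3$. Hence
\[
\tr(B)\le -2k+A_+(X/3).
\]

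Now consider the factors $\Phi_q$ of $C$. If $q\le X$, then $\mu(q)\ge0$, because $C$ is coprime to $B$. Every root of $B$ has order at most $X$, so none has argument in $(0,2\pi/X)$. The points $\zeta_q$ with $q>X$ therefore lie on a single arc, and by Lemma~\ref{lem:inter}(b) at most one of them is a root of $P$. Thus $\tr(C)\ge-1$, and
\[
\tr(\tau_k)=\tr(B)+k-\tr(C)\le -k+A_+(X/3)+1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The lower bound}

As in~\cite{RY}, and in the earlier work of Schur, Siegel and Pritsker discussed there, the arithmetic input is that the discriminant is a non-zero integer. We estimate it by Mahler's method~\cite{Mahler}, after using its classical invariance under substitutions of determinant $1$.

\begin{prop}\label{prop:lower}
Let $T\ge2$. If $\tau$ is a Salem number of degree $n$ with $\tr(\tau)\le-T$, then $n\ge T^2/(8\log T)$.
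\end{prop}

\begin{proof}
Let $z_1,\dots,z_n$ be the conjugates of $\tau$, and put $Q=\tau-1/\tau-\tr(\tau)$. Then $Q>T$ and $Q>\tau$. Set $b=Q/n$, choose real numbers $c,s$ with $c^2-s^2=1$ and $2cs=b$, and define
\[
\rho(z)=\max\{|cz+s|,\,|sz+c|\}.
\]

Consider the matrix with entries $(cz_j+s)^{l}(sz_j+c)^{n-1-l}$, where $1\le j\le n$ and $0\le l<n$. Since
\[
(cz+s)(sw+c)-(cw+s)(sz+c)=z-w,
\]
Vandermonde's formula shows that the square of its determinant is the discriminant of $P_\tau$. Row $j$ has Euclidean length at most $\sqrt n\,\rho(z_j)^{n-1}$, so Hadamard's inequality gives $1\le n^n\prod_j\rho(z_j)^{2n-2}$. As $n\le2^{n-1}$, it follows that
\begin{equation}\label{hadamard}
\prod_{j=1}^n\rho(z_j)^2\ge n^{-n/(n-1)}\ge\frac1{2n}.
\end{equation}

On the other hand, $c^2+s^2=\sqrt{1+b^2}\le1+b^2/2$, so for $|z|\le1$ we have
\[
\rho(z)^2\le c^2+s^2+b\re z\le\exp\left(b^2/2+b\re z\right).
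\]
Also $\rho(\tau)=\tau\rho(1/\tau)$. Replacing $\tau$ by $1/\tau$ in the list of conjugates gives $n$ points of the closed unit disc with sum $-Q$. Therefore
\[
\prod_{j=1}^n\rho(z_j)^2\le\tau^2\exp\left(nb^2/2-bQ\right)\le Q^2e^{-Q^2/(2n)}.
\]
Together with~\eqref{hadamard}, this yields $Q^2\le2n\log(2nQ^2)$.

If $2n\le Q^2$, we obtain $Q^2\le8n\log Q$. If $2n>Q^2$, the same inequality holds trivially, since $Q>2$. The function $x^2/\log x$ increases for $x\ge2$, and the proposition follows.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, \eqref{mucount} gives $q_j\sim\pi^2j/3$ and, in the notation of Section~\ref{sec:upper}, $A_+(X/3)\sim A_-(X)/3=2k/3$. By Proposition~\ref{prop:upper},
\[
\tr(\tau_k)\le-\left(\frac13+o(1)\right)k,
\qquad
\deg\tau_k\le\left(\frac{2\pi^2}{3}+o(1)\right)k^2.
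\]
Fix $\varepsilon>0$ and take $k=\lceil(3+\varepsilon)T\rceil$. For large $T$ we have $\tr(\tau_k)\le-T$, so $\tau_k$ is a Salem number by Lemma~\ref{lem:inter}(c). Hence $\limsup_{T\to\infty} D(T)/T^2\le\frac23\pi^2(3+\varepsilon)^2$, and we let $\varepsilon\to0$.
\end{proof}

\section{Salem numbers with a given trace in all large even degrees}\label{sec:alldeg}

To fix the trace and the degree exactly, we need $C=1$. As with the killer exponent of~\cite[Section~6]{MS}, one highly divisible exponent puts poles at all roots of unity of small order. To exclude the other orders $q$, we repeat the monomial $z$ until~\eqref{cot} is positive at $\theta=2\pi/q$.

\begin{proof}[Proof of Theorem~\ref{thm:alldeg}]
Choose an integer $Y\ge2$ such that the number $n$ of primes $\ell_1,\dots,\ell_n$ in $(Y,2Y]$ satisfies
\[
h:=n-2T-3>14+2\log n.
\]
Put $L=\lcm(1,\dots,Y)$ and $K=L\ell_1\cdots\ell_n$. By the prime number theorem we may take $Y=O(T\log T)$, and then $K=\exp(O(T\log T))$.

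Let $M,M'>1$ be integers coprime to $K$, and hence odd. Apply Lemma~\ref{lem:inter} to
\[
z^{\ell_1},\ \dots,\ z^{\ell_n},\quad z^L,\quad z^M,\quad -z^{M'},\quad\text{and $h$ copies of $z$}.
\]
Here $k=n-T$, and
\[
B=(z^L-1)\cdot\frac{z^M-1}{z-1}\cdot\frac{z^{M'}+1}{z+1}\cdot\prod_{j=1}^n\Phi_{\ell_j},
\]
since roots of different displayed factors have different orders. Thus $\tr(B)=-n$, and
\begin{equation}\label{degP}
\tr(P)=-T,\qquad \deg P=M+M'+L+\sum_{j=1}^n(\ell_j-1).
\end{equation}

Suppose that $P(\zeta_q)=0$. Then $B(\zeta_q)\ne0$, so $q>Y\ge2$. Take $\theta=2\pi/q$ in~\eqref{cot}. Each copy of $z$ contributes $\cot(\pi/q)\ge q/(2\pi)$. For each of the other monomials, write $\phi_j\equiv-\pi r_j/q\pmod\pi$ with $r_j\in\frac12\Z$ and $0<r_j<q$. Since $\cot x\le1/x$ on $(0,\pi)$, we have $\cot\phi_j\ge-q/(\pi r_j)$. The primes $\ell_j$ are distinct modulo $q$, so their $r_j$ are distinct positive integers. The remaining three $r_j$ are at least $\frac12$. Therefore
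\[
0=\frac2i\,F(\zeta_q)\ge\frac q\pi\left(\frac h2-\sum_{r=1}^n\frac1r-6\right)\ge\frac q\pi\left(\frac h2-\log n-7\right)>0,
\]
a contradiction. By Lemma~\ref{lem:inter}(c), $P$ is the minimal polynomial of a Salem number of trace $-T$.

Finally, let $E\ge K+4$ be even. By the Chinese remainder theorem there is an $M$ with $2\le M\le K+1$ and $M\not\equiv0,E\pmod p$ for every prime $p\mid K$; for $p=2$ the two excluded classes coincide. Then $M$ and $M'=E-M$ exceed $1$ and are coprime to $K$. So the degree in~\eqref{degP} takes every even value from $K+4+L+\sum_j(\ell_j-1)=O(K)$ on.
\end{proof}

\end{document}
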